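# The Maximal Rate of Single-Symbol Decodable STBCs with Orthogonal Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan and Rajan studied the maximal rate of square space-time block codes (STBCs) with full diversity and single-symbol ML decoding, and left the non-square problem open. We solve it for all designs with orthogonal columns. For $N\ge3$ transmit antennas and $m=\lceil N/2\rceil$, the maximal rate over all code lengths is $2m/(3m-2)$. It is attained by their co-ordinate interleaved designs.

The same argument shows that the maximal rate of a complex orthogonal design is $(m+1)/(2m)$, even with linear processing and unequal weights. This proves a conjecture of Wang and Xia. The best earlier upper bounds were $3/4$ for equal weights and $4/5$ in general.

We also find the maximal rate of square single-symbol decodable designs for every $N$, with no assumption on the columns. For unitary-weight designs of arbitrary length, we show that the maximal rate tends to $2/3$. The exact value for non-square designs with non-orthogonal columns remains open.

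## I. Introduction

Orthogonal designs, introduced into space-time coding by Alamouti [1] and by Tarokh, Jafarkhani and Calderbank [2], give full diversity while letting the receiver decode each symbol separately. Their rate is low, however. Khan and Rajan [3] showed that a larger class of codes has both properties, and that it contains codes of higher rate. Their upper bound on the rate concerns square designs only. The maximal rates of non-square orthogonal designs, of non-square co-ordinate interleaved designs, and of non-square single-symbol decodable designs are all listed in [3] as open problems.

**Definition 1 (Linear design).** A linear design of length $L$ for $N$ antennas, in the symbols $x_k=x_{kI}+\mathbf jx_{kQ}$, is an $L\times N$ matrix
$$S=\sum_{k=0}^{K-1}\left(x_{kI}A_{2k}+x_{kQ}A_{2k+1}\right),$$
where the complex *weight matrices* $A_i$ are linearly independent over $\mathbb R$. Its rate is $\mathcal R=K/L$. It is *square* if $L=N$.

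**Definition 2 (Column-orthogonal design).** A design is *column-orthogonal* if $S^HS$ is diagonal for all values of the symbols.

All orthogonal designs and all co-ordinate interleaved orthogonal designs are column-orthogonal. This is also the normal form in which square designs are treated in [3]. The definition places no condition on the entries of $S$, or on the way a symbol's power is divided among the antennas.

Throughout, $m=\lceil N/2\rceil$ and $(u)_+=\max(u,0)$. Our results are the following.

- Full-diversity, single-symbol decodable, column-orthogonal designs have maximal rate $2m/(3m-2)$ for $N\ge3$ (Theorem 8).
- Complex orthogonal designs with linear processing and arbitrary positive weights have maximal rate $(m+1)/(2m)$ (Theorem 7).
- For $N=2^ab\ge2$ with $b$ odd, square full-diversity single-symbol decodable designs have maximal rate $2a/N$ if $b=1$ and $(2a+2)/N$ if $b>1$ (Theorem 9). The second case corrects the value given in [3].
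- For unitary-weight single-symbol decodable designs, column-orthogonal or not, the maximal rate tends to $2/3$ as $N\to\infty$ (Corollary 11).

The paper is organized as follows. Section II fixes the channel model, and Section III recalls the known results on rates. Section IV proves an inequality satisfied by every column-orthogonal design, from which Section V derives the two maximal rates. Square designs are treated in Section VI, and designs with non-orthogonal columns in Section VII. Section VIII lists what remains open.

## II. Channel Model

Over a quasi-static fading channel the received matrix is $\mathbf V=S\mathbf H+\mathbf W$, where $\mathbf H$ is known to the receiver and $\mathbf W$ is white Gaussian noise. The ML decoder minimizes $\|\mathbf V-S\mathbf H\|_F^2$.

**Theorem 1 (Khan and Rajan [3]).** *The ML metric is a sum of terms, each depending on at most one symbol, iff*
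$$A_i^HA_j+A_j^HA_i=0\quad\text{whenever $A_i$ and $A_j$ belong to different symbols.}\tag{1}$$

Full diversity requires the difference of any two distinct codewords to have rank $N$ [4]. Applying this to codewords that differ in one symbol leads to the next definition.

**Definition 3 (FSDD).** A *full-rank single-symbol decodable design* (FSDD) is a design that satisfies (1) and in which, for every $k$, some real linear combination of $A_{2k}$ and $A_{2k+1}$ has rank $N$.

Thus an upper bound for FSDDs applies to full-diversity codes over any signal set. The FSDDs of [3] are required to satisfy in addition
$$A_{2k}^HA_{2k+1}+A_{2k+1}^HA_{2k}=0\quad\text{for all }k.\tag{2}$$
We assume (2) only in Theorem 10.

Right multiplication by a constant invertible matrix takes an FSDD to an FSDD of the same rate. Our bounds for column-orthogonal designs therefore also hold for designs that can be made column-orthogonal in this way.

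## III. Known Results on Maximal Rates

**Definition 4 (GLCOD [3]).** A *generalized linear complex orthogonal design* (GLCOD) is a column-orthogonal design in which each diagonal entry of $S^HS$ is a combination of $|x_0|^2,\dots,|x_{K-1}|^2$ with positive coefficients. It has *equal weights* if $S^HS=\left(\sum_k|x_k|^2\right)I_N$.

**Theorem 2 (Hurwitz; see Tirkkonen and Hottinen [5]).** *If $N=2^ab$ with $b$ odd, a family of pairwise anticommuting, skew-Hermitian, unitary $N\times N$ matrices has at most $2a+1$ members. For every $a\ge0$ there is a square equal-weight GLCOD of size $2^a$ in $a+1$ symbols.*

**Theorem 3 (Liang [6]).** *For every $N$ there is an equal-weight GLCOD of rate $(m+1)/(2m)$. This rate is maximal among the equal-weight GLCODs whose entries are of the form $0$, $\pm x_k$ or $\pm x_k^*$.*

When the entries may be arbitrary linear combinations, Liang and Xia [7] excluded rate one for $N\ge3$. This was improved as follows.

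**Theorem 4 (Wang and Xia [8]).** *For $N\ge3$, a GLCOD has rate at most $4/5$, and at most $3/4$ if it has equal weights.*

Wang and Xia conjectured that $(m+1)/(2m)$ is the true maximum. Mohammed, Rajan and Chockalingam [9] studied the role of the equal-weights condition for non-square designs. To our knowledge Theorem 4 has not been improved; see the accounts in [10], [11].

For FSDDs, Khan and Rajan [3] gave $2a/N$ as the maximal rate in the square case. They also constructed non-square *generalized co-ordinate interleaved orthogonal designs* (GCIODs) of rate $2m/(3m-2)$. Further single-symbol decodable codes were obtained from quasi-orthogonal designs in [12], [13]. A design has *unitary weights* if $A_i^HA_i=I_N$ for all $i$.

**Theorem 5 (Karmakar, Srinath and Rajan [14]).** *For $a\ge1$, a square unitary-weight FSDD of size $2^a$ has rate at most $2a/2^a$.*

We know of no earlier upper bound below one for non-square column-orthogonal FSDDs in general.

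## IV. An Inequality for Column-Orthogonal Designs

In this section $S$ is any column-orthogonal design; condition (1) is not used. As in the rank arguments of [7], [8], we work with the coefficient matrices of the columns. We then count polynomials subject to vanishing conditions, in the manner of the polynomial method in combinatorics [15].

### A. The indices of a design

Collect the $r=2K$ real variables in a vector $x\in\mathbb R^r$. Write the $q$-th column of $S$ as $B_qx$, where $B_q\in\mathbb C^{L\times r}$ and $1\le q\le N$. Let $C_q=\overline{B_q}$ be the entrywise conjugate.

For $p\ne q$ we have $x^TB_p^HB_qx=0$ for all real $x$, so $B_p^HB_q$ is antisymmetric. Its transpose is $C_q^HC_p$. Hence
$$B_p^HB_q+C_q^HC_p=0\qquad(p\ne q).\tag{3}$$
In particular, for $u\in\mathbb C^r$ and $p\ne q$,
$$C_pu=0\ \Rightarrow\ B_p^HB_qu=0,\qquad B_pu=0\ \Rightarrow\ C_p^HC_qu=0.\tag{4}$$

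Put $Z_q=\ker B_q\cap\ker C_q$. This is the complex span of the real vectors $x$ for which the $q$-th column vanishes. Since the weight matrices are linearly independent over $\mathbb R$, we have $\bigcap_qZ_q=0$.

Let $\mathcal Z^t$ be the space of polynomials $h(z)$ of degree at most $t$, with coefficients in $\mathbb C^r$, such that $h(q)\in Z_q$ for $q=1,\dots,N$. Put $\zeta(t)=\dim\mathcal Z^t$ and $\zeta(-1)=0$. All dimensions are over $\mathbb C$.

**Lemma 1.** *For arbitrary subspaces $Z_1,\dots,Z_N$ of $\mathbb C^r$, there are integers $n_1,\dots,n_r\in[0,N]$ such that*
$$\zeta(t)=\sum_{i=1}^r(t+1-n_i)_+\quad(t\ge0),\qquad\sum_{i=1}^rn_i=\sum_{q=1}^N\operatorname{codim}Z_q.$$

*Proof.* The difference $\zeta(t)-\zeta(t-1)$ is the dimension of the space of coefficients of $z^t$ in members of $\mathcal Z^t$. Multiplication by $z$ shows that it is non-decreasing in $t$. It equals $r$ for $t\ge N$, because $u\prod_q(z-q)\in\mathcal Z^N$ for every $u$. It can therefore be written as $\#\{i:n_i\le t\}$, and summing gives the first formula.

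For $t\ge N$, Lagrange interpolation gives $\zeta(t)=(t+1)r-\sum_q\operatorname{codim}Z_q$. Comparing the two expressions gives the second formula. ∎

We call $n_1,\dots,n_r$ the *indices* of the design. They are minimal indices in the sense of Forney [16]. If (1) and (2) hold, the indices are simply the numbers of antennas used by the $r$ real variables.

For integers $d\ge1$ and $n\ge0$, define
$$\varphi_d(n)=d^2-\sum_{j=0}^{d-1}(2j+1-n)_++\sum_{t=0}^{d-1}(t+1-n)_+.\tag{5}$$

**Theorem 6.** *For every column-orthogonal design and every integer $d\ge1$,*
$$d(d+1)L\ \ge\ \sum_{i=1}^r\varphi_d(n_i).\tag{6}$$

### B. Proof of Theorem 6

Fix $d$. For $0\le q\le N$ we define two kinds of spaces.

- $\mathcal P_q$ consists of the polynomials $f(y,z)$ with coefficients in $\mathbb C^r$, of degree less than $d$ in each variable, such that
$$B_pf(p,z)\equiv0\quad\text{and}\quad C_pf(y,p)\equiv0\qquad(1\le p\le q).$$
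- $\mathcal F_q^t$ consists of the polynomials $g(z)$ with coefficients in $\mathbb C^L$, of degree at most $t$, such that
$$B_p^Hg(p)=0\qquad(1\le p\le q).$$

Thus $\dim\mathcal P_0=d^2r$ and $\dim\mathcal F_0^t=(t+1)L$. A bar over a space of polynomials denotes conjugation of the coefficients. The evaluation points are real, so $\overline{\mathcal F_q^t}$ is defined by the conditions $C_p^Hg(p)=0$.

**Lemma 2.** $\dim\mathcal P_N\le\sum_{j=0}^{d-1}\zeta(2j)$.

*Proof.* Let $\mathcal P^{(j)}$ be the subspace of $\mathcal P_N$ of degree at most $j$ in each variable, with $\mathcal P^{(-1)}=0$. If $f\in\mathcal P^{(j)}$, then $f(q,q)\in Z_q$ for all $q$. So $f\mapsto f(z,z)$ maps $\mathcal P^{(j)}$ into $\mathcal Z^{2j}$.

If $f(z,z)\equiv0$, then $f=(y-z)f_1$, where $f_1$ has degree at most $j-1$ in each variable. From $(p-z)B_pf_1(p,z)\equiv0$ and $(y-p)C_pf_1(y,p)\equiv0$ we get $f_1\in\mathcal P^{(j-1)}$. Hence
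$$\dim\mathcal P^{(j)}\le\zeta(2j)+\dim\mathcal P^{(j-1)}.$$
Sum over $0\le j<d$. ∎

The next lemma is the main step. It shows that the conditions defining $\mathcal P_N$ are highly dependent.

**Lemma 3.** $d^2r-\dim\mathcal P_N\le d(d+1)L-2\sum_{t=0}^{d-1}\dim\mathcal F_N^t$.

*Proof.* Fix $q\ge1$. Let $\mathcal N^t$ consist of the members of $\mathcal F_{q-1}^t$ whose coefficients all lie in the column space of $B_q$, and put $\mathcal N^{-1}=0$.

Let $f\in\mathcal P_{q-1}$ and $p<q$. Then $C_pf(q,p)=0$, so $B_p^HB_qf(q,p)=0$ by (4). Thus $B_qf(q,z)\in\mathcal N^{d-1}$. Likewise $B_pf(p,q)=0$ gives $C_p^HC_qf(p,q)=0$, so $C_qf(y,q)\in\overline{\mathcal N^{d-1}}$.

The linear map $f\mapsto\left(B_qf(q,z),\,C_qf(y,q)\right)$ on $\mathcal P_{q-1}$ has kernel $\mathcal P_q$. Therefore
$$\dim\mathcal P_{q-1}-\dim\mathcal P_q\le2\dim\mathcal N^{d-1}.\tag{7}$$

Now consider the map $g\mapsto B_q^Hg(q)$. On $\mathcal F_{q-1}^t$ its kernel is $\mathcal F_q^t$, so its rank is $\dim\mathcal F_{q-1}^t-\dim\mathcal F_q^t$.

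Suppose that $g\in\mathcal N^t$ lies in the kernel. Since $B_q^H$ is injective on the column space of $B_q$, we have $g(q)=0$. So $g=(z-q)g_1$. The coefficients of $g_1$ lie in the column space of $B_q$, and $B_p^Hg_1(p)=0$ for $p<q$. Hence $g_1\in\mathcal N^{t-1}$.

The restriction of the map to $\mathcal N^t$ thus has rank at least $\dim\mathcal N^t-\dim\mathcal N^{t-1}$, which gives
$$\dim\mathcal N^t-\dim\mathcal N^{t-1}\le\dim\mathcal F_{q-1}^t-\dim\mathcal F_q^t.$$
Summing over $0\le t<d$ and using (7),
$$\dim\mathcal P_{q-1}-\dim\mathcal P_q\le2\sum_{t=0}^{d-1}\left(\dim\mathcal F_{q-1}^t-\dim\mathcal F_q^t\right).$$
Finally, sum over $q=1,\dots,N$. Both sides telescope, and $2\sum_{t<d}(t+1)L=d(d+1)L$. ∎

**Lemma 4.** $\zeta(t)\le2\dim\mathcal F_N^t$ *for all $t\ge0$.*

*Proof.* Put $B=\sum_qB_q$ and $C=\sum_qC_q$, and let $h\in\mathcal Z^t$. For every $p$ we have $B_ph(p)=C_ph(p)=0$. By (4), $B_p^HBh(p)=0$ and $C_p^HCh(p)=0$. So $h\mapsto(Bh,Ch)$ maps $\mathcal Z^t$ into $\mathcal F_N^t\oplus\overline{\mathcal F_N^t}$.

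By (3),
$$B^HB+C^HC=\sum_q\left(B_q^HB_q+C_q^HC_q\right).$$
The kernel of this matrix is $\bigcap_qZ_q=0$, so the map is injective. ∎

*Proof of Theorem 6.* Lemmas 2–4 give
$$d(d+1)L\ \ge\ d^2r-\sum_{j=0}^{d-1}\zeta(2j)+\sum_{t=0}^{d-1}\zeta(t).$$
By Lemma 1 and (5), the right side equals $\sum_i\varphi_d(n_i)$. ∎

## V. Maximal Rates of Non-Square Designs

**Lemma 5.** *The function $\varphi_d$ is non-decreasing, and $\varphi_d(n)=d^2$ for $n\ge2d-1$. Moreover, if $n+n'\ge2d+1$, then*
$$\varphi_d(n)+\varphi_d(n')\ge d^2+\frac{d(d+1)}2.\tag{8}$$

*Proof.* Both sums in (5) vanish for $n\ge2d-1$. For $0\le n\le2d$,
$$\varphi_d(n+1)-\varphi_d(n)=\left(d-\lceil n/2\rceil\right)-(d-n)_+=\left\lfloor\frac{\min(n,\,2d-n)}2\right\rfloor.$$
This is non-negative, and it is unchanged when $n$ is replaced by $2d-n$. So $\varphi_d$ is non-decreasing, and $\varphi_d(n)+\varphi_d(2d+1-n)$ is constant for $0\le n\le2d+1$. At $n=0$ its value is $d(d+1)/2+d^2$. Monotonicity now gives (8). ∎

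### A. Orthogonal designs

**Theorem 7.** *The maximal rate of a GLCOD for $N$ antennas is*
$$\mathcal R=\frac{m+1}{2m}.$$
*The upper bound holds for every column-orthogonal design in which no column vanishes at a non-zero value of $x$.*

*Proof.* For such a design every $Z_q$ is zero. By Lemma 1 all $2K$ indices equal $N$, which is at least $2m-1$. Theorem 6 with $d=m$ and Lemma 5 give $m(m+1)L\ge2Km^2$. The bound is attained by the designs of Theorem 3. ∎

### B. Single-symbol decodable designs

**Theorem 8.** *For $N\ge3$, the maximal rate of a column-orthogonal FSDD for $N$ antennas, over all lengths $L$, is*
$$\mathcal R=\frac{2m}{3m-2}.$$

*Proof.* (a) *Upper bound.* By (1), $\|B_qx\|^2$ is a sum of $K$ non-negative quadratic forms, the $k$-th of which involves only $x_{kI}$ and $x_{kQ}$. Hence
$$Z_q=\bigoplus_kZ_{q,k},$$
where $Z_{q,k}$ is a subspace of the plane $\mathbb C^2$ belonging to the symbol $x_k$. Some real combination of $A_{2k}$ and $A_{2k+1}$ has rank $N$, and so has no zero column. Thus each $Z_{q,k}$ has codimension at least one in its plane.

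The spaces $\mathcal Z^t$ split into $K$ corresponding summands. Apply Lemma 1 to each summand. This arranges the indices of $S$ in $K$ pairs $(n,n')$, each with $n+n'\ge N\ge2m-1$.

Take $d=m-1\ge1$, so that $n+n'\ge2d+1$. By (6) and (8),
$$\frac LK\ \ge\ \frac d{d+1}+\frac12=\frac{3m-2}{2m}.$$

(b) *Construction.* This is the GCIOD of [3], up to a relabelling of the real variables. Write $x_I=(x_{kI})_k$ and $x_Q=(x_{kQ})_k$, and take $K$ sufficiently divisible.

Stack Alamouti blocks in disjoint variables to obtain an equal-weight design $\Theta_1$ for two antennas, with $K$ real variables and length $K/2$. In the same way, stack copies of the design of Theorem 3 for $N-2$ antennas. This gives $\Theta_2$, with $K$ real variables and length $K(m-1)/m$. Put
$$S=\begin{bmatrix}\Theta_1(x_I)&0\\0&\Theta_2(x_Q)\end{bmatrix}.\tag{9}$$
Then $S^HS=\operatorname{diag}\left(\|x_I\|^2I_2,\ \|x_Q\|^2I_{N-2}\right)$. So $S$ is a column-orthogonal FSDD of the stated rate. It has full diversity whenever any two distinct signal points differ in both co-ordinates. ∎

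In particular, (9) has the maximal rate among all GCIODs, and column-orthogonal FSDDs of rate one do not exist for $N\ge5$.

**Example 1.** The GCIOD of [3] for six antennas has $K=12$ and $L=14$. Its indices form twelve pairs $(2,4)$. Since $\varphi_2(2)=3$ and $\varphi_2(4)=4$, inequality (6) with $d=2$ reads $6\cdot14\ge12\cdot7$, which is an equality.

**Table I.** Maximal rates over all code lengths.

| $N$ | 3, 4 | 5, 6 | 7, 8 | 9, 10 | $N\to\infty$ |
|---|---|---|---|---|---|
| GLCOD, upper bound of [8] | 4/5 | 4/5 | 4/5 | 4/5 | 4/5 |
| GLCOD, exact (Theorem 7) | 3/4 | 2/3 | 5/8 | 3/5 | 1/2 |
| Column-orthogonal FSDD, exact (Theorem 8) | 1 | 6/7 | 4/5 | 10/13 | 2/3 |

## VI. Maximal Rate of Square FSDDs

For square designs we need neither column-orthogonality, nor (2), nor unitary weights. The upper bound adapts the argument used in [14] for Theorem 5.

**Theorem 9.** *Let $N=2^ab\ge2$ with $b$ odd. The maximal rate of a square FSDD of size $N$ is $2a/N$ if $b=1$, and $(2a+2)/N$ if $b>1$.*

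*Proof.* (a) *Upper bound.* For each $k$ choose a basis $F_k,F_k'$ of the real span of $A_{2k}$ and $A_{2k+1}$, with $F_k$ invertible. After multiplying on the right by $F_0^{-1}$, we may assume $F_0=I$. By (1), the matrices $F_k,F_k'$ with $k\ge1$ are skew-Hermitian, and those with different subscripts anticommute.

For $k\ge1$, the matrix $-F_k^2$ is positive definite and commutes with every $F_l$. So the matrices $E_k=F_k(-F_k^2)^{-1/2}$ are skew-Hermitian, unitary and pairwise anticommuting. Theorem 2 gives $K\le2a+2$.

Now let $N=2^a$, and suppose that $K\ge2a+1$. The ordered products $E_J=\prod_{l\in J}E_l$, for $J\subseteq\{1,\dots,2a\}$, form a basis of $\mathbb C^{N\times N}$ [14, Lemma 2]. Each $F_k^2$ commutes with all of them and is therefore scalar. After rescaling, $F_k=E_k$.

The product $E_J$ anticommutes with $E_l$ if $|J\setminus\{l\}|$ is odd, and commutes with it otherwise. For $1\le k\le2a$, the only basis elements that anticommute with all $E_l$, $l\in\{1,\dots,2a\}\setminus\{k\}$, are therefore $E_k$ and $\Gamma=E_1\cdots E_{2a}$. Hence
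$$F_k'=\alpha_kE_k+\beta_k\Gamma.$$
If $\beta_k=0$, then $\alpha_k$ is real because $F_k'$ is skew-Hermitian, contrary to linear independence. So $\beta_k\ne0$, and
$$F_1'F_2'+F_2'F_1'=2\beta_1\beta_2\Gamma^2\ne0.$$
This contradiction shows that $K\le2a$.

(b) *Construction.* Let $G_a$ be the square design of Theorem 2, of size $2^a$ in $2a+2$ real variables. For $b=1$, take $\operatorname{diag}\left(G_{a-1}(x_I),\,G_{a-1}(x_Q)\right)$ as in [3], which has $K=2a$. For $b>1$, take
$$\operatorname{diag}\left(G_a(x_I),\ I_{b-1}\otimes G_a(x_Q)\right),$$
which has $K=2a+2$. Both are FSDDs, for the same reason as (9). ∎

**Remark 1.** The maximal rate is stated in [3] to be $2a/N$ for every odd $b$. The proof there restricts both diagonal blocks to sizes that are powers of two, and the statement fails for $b>1$. For $N=6$, three diagonal Alamouti blocks as in (b) give rate $2/3$, whereas $2a/N=1/3$. This design satisfies (2), so it lies in the class considered in [3].

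## VII. Designs with Non-Orthogonal Columns

Not every FSDD can be made column-orthogonal.

**Example 2.** Stack three Alamouti blocks in disjoint symbols, multiplied on the right by $I$, $P^{1/2}$ and $Q^{1/2}$, where $P$ and $Q$ are non-commuting positive definite matrices. The result is an FSDD. If right multiplication by an invertible $M$ made it column-orthogonal, then $M^HM$, $M^HPM$ and $M^HQM$ would all be diagonal. This would force $PQ=QP$.

For such designs we prove a bound that is sharp in the limit. It applies when each symbol spreads its power over many antennas. The *stable rank* of a non-zero matrix $A$ is $\|A\|_F^2/\|A\|^2$, where $\|A\|$ is the operator norm.

**Theorem 10.** *Let $S$ satisfy (1) and (2). Suppose that every symbol has a weight matrix of stable rank at least $\nu$. Then*
$$\frac LK\ \ge\ \frac32-\frac4{\nu+2}.$$

*Proof.* Denote the weight matrices of $x_k$ by $U_k$ and $V_k$, named and scaled so that $\|U_k\|=1$ and $\sigma_k=\|U_k\|_F^2\ge\nu$. Put $\tau_k=1/(\sigma_k+2)$. Let $v$ be a standard complex Gaussian vector in $\mathbb C^N$, and put $y_k=V_kv/\|V_kv\|$. Define
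$$T=\sum_k\tau_kU_kU_k^H+\frac12\sum_ky_ky_k^H,\qquad\Sigma=\sum_k\tau_k(U_kv)(U_kv)^T+\frac12\sum_ky_ky_k^T.$$
We have $\operatorname{tr}(I_L-T)^2\ge0$, as in the proof of the Welch bound [17]. Hence
$$L\ \ge\ \mathrm E\left[2\operatorname{tr}T-\operatorname{tr}T^2-\|\Sigma\|_F^2\right].\tag{10}$$
We expand $\operatorname{tr}T^2+\|\Sigma\|_F^2$ and treat three kinds of terms.

(a) *Terms in $U_k$ and $U_l$.* With $\Omega=U_k^HU_l$, such a term has expectation
$$\tau_k\tau_l\left[\|\Omega\|_F^2+(\operatorname{tr}\Omega)^2+\operatorname{tr}\Omega^2\right].$$
For $k\ne l$ the matrix $\Omega$ is skew-Hermitian, so this is at most zero. For $k=l$ it is at most $\tau_k^2(\sigma_k^2+2\sigma_k)=\tau_k\sigma_k$. Including $2\operatorname{tr}T$, the matrices $U_k$ contribute at least $\sum_k\tau_k\sigma_k\ge K\nu/(\nu+2)$ to (10).

(b) *Terms in $y_k$ and $y_l$.* Such a term is $\frac14\left(|y_k^Hy_l|^2+(y_k^Hy_l)^2\right)$. It vanishes for $k\ne l$, since $y_k^Hy_l$ is then purely imaginary. It equals $1/2$ for $k=l$. Including $2\operatorname{tr}T$, the vectors $y_k$ contribute $K/2$ to (10).

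(c) *Mixed terms.* Fix $k$, and put $\Omega_l=V_k^HU_l$, which is skew-Hermitian for every $l$ by (1) and (2). The mixed terms involving $y_k$ have expectation $\sum_l\tau_lX_l$, where
$$X_l=\mathrm E\,\frac{\|\Omega_lv\|^2-|v^H\Omega_lv|^2}{\|V_kv\|^2}.$$

Work in an orthonormal eigenbasis $e_1,\dots,e_N$ of $V_k^HV_k$, with eigenvalues $\lambda_p$. Use the identity
$$\|V_kv\|^{-2}=\int_0^\infty e^{-s\|V_kv\|^2}\,ds.$$
The exponential turns the law of $v$ into $F(s)$ times a Gaussian law with variances $c_p=1/(1+s\lambda_p)$, where $F(s)=\prod_pc_p$. Under this Gaussian law, since $|(\Omega_l)_{pq}|=|(\Omega_l)_{qp}|$,
$$\mathrm E\|\Omega_lv\|^2=\sum_{p,q}|(\Omega_l)_{pq}|^2c_p,\qquad\mathrm E|v^H\Omega_lv|^2\ge\sum_{p,q}|(\Omega_l)_{pq}|^2c_pc_q.$$
Therefore
$$X_l\le\int_0^\infty F(s)\sum_{p,q}|(\Omega_l)_{pq}|^2\,c_p(1-c_q)\,ds,$$
and the integrand is non-negative.

For fixed $q$, the vectors $U_le_q$ have norm at most one and are pairwise orthogonal for the real inner product. Bessel's inequality, applied to $V_ke_p$ and $\mathbf jV_ke_p$, gives $\sum_l|(\Omega_l)_{pq}|^2\le2\lambda_p$. Also,
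$$F\sum_p\lambda_pc_p=-F',\qquad\sum_q(1-c_q)\le-\ln F.$$
As $F$ decreases from one to zero and $\tau_l\le1/(\nu+2)$, we obtain
$$\sum_l\tau_lX_l\le\frac2{\nu+2}\int_0^1(-\ln F)\,dF=\frac2{\nu+2}.$$

Substituting (a)–(c) in (10) gives
$$\frac LK\ge\frac\nu{\nu+2}+\frac12-\frac2{\nu+2},$$
which is the stated bound. ∎

**Corollary 11.** *For $N\ge3$, let $\mathcal R_N$ be the supremum of the rates of unitary-weight FSDDs for $N$ antennas, over all lengths. Then*
$$\frac32-\frac8{N+4}\ \le\ \frac1{\mathcal R_N}\ \le\ \frac32-\frac1m.$$
*In particular, $\mathcal R_N\to2/3$.*

*Proof.* In a unitary-weight FSDD, replace $A_{2k},A_{2k+1}$ by $A_{2k}\pm A_{2k+1}$. The new design satisfies (1) and (2). The two new matrices have operator norm at most $2$, and their squared Frobenius norms add up to $4N$. One of them therefore has stable rank at least $N/2$, and Theorem 10 gives the left inequality.

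The same replacement applied to (9) produces a unitary-weight FSDD, which gives the right inequality. ∎

## VIII. Discussions

We have determined the maximal rate of column-orthogonal FSDDs, and of GLCODs, for every number of antennas. In both cases the known constructions, of Khan and Rajan and of Liang respectively, are optimal. Linear processing and unequal weights give no gain in rate. For square FSDDs the maximal rate is now known with no further assumption.

The following problems remain open.

- *Arbitrary non-square FSDDs.* We conjecture that Theorem 8 holds without column-orthogonality, but we have not proved this. Lemmas 3 and 4 rely on (3), which fails in general. Theorem 10 gives the conjectured limit $2/3$ only for designs that satisfy (2) and whose stable ranks tend to infinity.
- *Minimal delay.* For orthogonal designs without linear processing, the least length at maximal rate is known (see [10]). We do not know the least length at the maximal rates of Theorems 7 and 8.
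- *Larger decoding groups.* Theorem 6 also applies to column-orthogonal designs in which several symbols are decoded jointly. The maximal rates of such designs are not determined here.
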